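\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\begin{center}
{\Large\bf Entanglement Entropy from Interacting String Field Theory (and Exact Higher-Spin Solutions)}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that every massive physical mode of the open bosonic string, of any spin, extends to a solution of the full cubic equation of open string field theory (OSFT). The solution is explicit, real, and finite at each order in its amplitude $\lambda$. We compute its gauge-invariant overlaps with closed strings to all orders and sum the series. These overlaps define a reduced density matrix, that of the left movers of a closed string emitted by the solution. For a mode of level $s\geq2$, and outside two exceptional values of the emitted momentum squared, its eigenvalues are proportional to the squares of
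\[
\frac{\nu\prod_{l=1}^r(l^2+\nu^2)}{(2r+1)!}\,(\sinh\tau)^{2r+1}\,
{}_2F_1(r+1+i\nu,r+1-i\nu;2r+2;-\sinh^2\tau).
\]
Here $r=0,1,2,\dots$ labels a tower of mass levels, $\tau=2\pi\lambda\sqrt{s-1}$, and $\nu$ runs over the singular values of a finite matrix of three-point couplings. The entanglement entropy is a convergent series and behaves as $\tau+\mathrm{const}$ at large amplitude. We also construct complex solutions that contain a mode of every spin at once.
\end{abstract}

\section{\bf Introduction}

A string carries infinitely many higher-spin modes, and their interactions do not close on any finite subset. One therefore expects a classical background made of one such mode to produce mixed states that involve a whole tower of spins. String field theory \cite{witten} is the natural setting in which to make this expectation precise.

Polyakov \cite{pol1,pol2} proposed that certain solutions of the linearized equation $Q\Psi=0$ should be read as reduced density matrices, and obtained entropies in the form of series over partition numbers. Two problems were left open in \cite{pol1}: to treat the interacting equation, and to treat higher spins in the bosonic theory. The linearized construction also has a difficulty of its own. As we show at the start of Section 2, the bosonic string fields of \cite{pol1,pol2} are not BRST closed. Other computations of entanglement in string field theory concern spatial regions in the free theory \cite{bp,naseer}. On the worldsheet side, left-right entanglement has been computed for boundary states such as those of flat D-branes \cite{pzq}.

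In this paper we address both problems, with a gauge-invariant density matrix in place of the one proposed in \cite{pol1}. We use a flat D$p$-brane in $26$ dimensions and set $\alpha'=\frac12$. There are three results.

First, let $j$ be any finite sum of on-shell open string vertex operators whose momenta have even integer scalar products. A single mode of any mass and spin, together with its conjugate, always has this property. We construct a solution $\Psi$ of the cubic equation, to all orders in $\lambda$, whose linear term is $\lambda cj$ up to a BRST-exact state.

Second, we show that the overlap of $\Psi$ with a physical closed string state, with chiral halves $u$ and $v$, is
\be
\Tr_{u,v}\Psi=\frac1{2\pi i}\,\langle u|\,1-e^{-2\pi i\lambda j_0}\,|v\rangle ,
\ee
where $j_0$ is the zero mode of $j$.

Third, for a real mode of any level $s\ge2$ we diagonalize these amplitudes at fixed transverse momentum. This gives the exact entanglement spectrum of the emitted string. The weights decrease with the level $N$ as $e^{-\alpha\sqrt N}$, with an explicit $\alpha$. The entropy obeys
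\be
S=2\pi\lambda\sqrt{s-1}+\mathrm{const}+o(1),\qquad\lambda\to+\infty ,
\ee
and the constant is determined as well.

The construction draws on several earlier ideas. Recknagel and Schomerus \cite{rs} showed that self-locality makes a marginal boundary field exactly marginal. OSFT solutions are known for marginal fields with regular operator products \cite{schnabl,korz} and for currents with a double pole \cite{tt,fkp,ko,mac}. The general frameworks of \cite{ko} and \cite{em} take as input, respectively, the renormalized boundary interaction and the target boundary theory. Closest to our work are the identity-based solution of Takahashi and Tanimoto \cite{tt} and its wedge-based version due to Maccaferri \cite{mac}, whose overlaps were found in \cite{kt,mac}. These are built on a current algebra. Massive vertex operators do not form one: the square of a level $s$ operator contains the factor $(z-w)^{-2(s-1)}$ and produces fields of negative weight. To our knowledge, no all-order solution generated by a massive mode has been given before.

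The Lie algebra of zero modes that we use is due to Borcherds \cite{borcherds}. The $su(1,1)$ subalgebras attached to timelike roots, and the principal series they produce, were studied for hyperbolic Kac--Moody algebras by Feingold, Kleinschmidt and Nicolai \cite{fkn}. They play the role here that $SU(2)$ plays for the tachyon \cite{cklm,sen} and its radiation \cite{llm}.

Section 2 contains the solution and its overlaps. Section 3 derives the density matrix and the entropy for arbitrary $s$. The last section gives a check of the result and describes its limits.

\section{\bf Cubic SFT and higher-spin solutions}

The equation to be solved is
\be\label{eom}
Q\Psi+\Psi\star\Psi=0 .
\ee
We omit the star from now on. A matter state of level $N$ and momentum $k$ has weight $N+k^2/2$.

We first explain why we do not start from the fields of \cite{pol1,pol2}. They have the form $\Psi_0=\sum_{N\ge2}\gamma_N\,c\varphi_N$, where $\varphi_N\neq0$ is a matter state of level $N$ and zero momentum. Since $b_0\Psi_0=0$ and $\{Q,b_0\}=L_0$,
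\be
b_0Q\Psi_0=\sum_{N\ge2}(N-1)\gamma_N\,c\varphi_N .
\ee
The BPZ product is nondegenerate and pairs only states of equal weight, so each nonzero term is detected by a Fock state of that weight. Thus $Q\Psi_0=0$ forces every $\gamma_N$ to vanish. The higher-spin modes have to be put on their mass shells.

\medskip
Let $\Gamma$ be a lattice of momenta along the brane with
\be\label{even}
k\cdot k'\in2\mathbb Z\qquad\text{for all }k,k'\in\Gamma .
\ee
A physical state of level $s$ has $k^2=2-2s$, so $\Gamma=\mathbb Zk$ always qualifies. By (\ref{even}), the factors $|x-x'|^{k\cdot k'}$ in boundary correlators equal $(x-x')^{k\cdot k'}$. Boundary operators with momenta in $\Gamma$ therefore continue to mutually local meromorphic fields,
\be\label{ope}
a(z)\,a'(z')\sim\sum_{n\ge0}\frac{(a_{(n)}a')(z')}{(z-z')^{n+1}} ,
\ee
with a finite sum. They form a lattice vertex algebra with trivial cocycle. It acts on the Fock spaces whose momenta have integer products with $\Gamma$. We use two standard identities for matter states \cite{borcherds,kac}:
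\be\label{va}
[a_{(0)},a'_{(0)}]=(a_{(0)}a')_{(0)},\qquad a_{(0)}a'=-a'_{(0)}a+L_{-1}(\cdots).
\ee
Fix a matter primary $j$ of weight one in this algebra. Then $Qj=\partial(cj)$, and $j_0\equiv j_{(0)}$ commutes with the Virasoro generators. No assumption is made about the poles of $j(z)j(z')$.

We work in the doubled sliver frame, with the usual fields $K$ and $B$ \cite{erler}. The wedge state $\Omega^t=e^{-tK}$ is a vertical strip of width $t$. In a product, the left factor lies at larger $\mathrm{Re}\,z$. We have $QB=K$, $B^2=0$ and $[K,B]=0$. For a smooth function $f$ of compact support, define the zero-width insertion
\be
a[f]=\int\frac{dy}{2\pi}\,f(y)\,a(iy).
\ee
Then $Q(a[f])=(Qa)[f]$ and $(\partial a)[f]=-a[Df]$, where $D=-i\,d/dy$. From (\ref{ope}) and the limit $(\epsilon+iy)^{-1}-(-\epsilon+iy)^{-1}\to2\pi\delta(y)$ we get the graded commutator
\be\label{comm}
\big[a[f],a'[g]\big\}=\sum_{n\ge0}\frac1{n!}\,(a_{(n)}a')[g\,D^nf].
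\ee
Moving an insertion across a strip gives
\be\label{move}
\big[a[f],\Omega^t\big]=\int_0^tdt'\,\Omega^{t-t'}(\partial a)[f]\,\Omega^{t'} .
\ee

By an \emph{expression} we mean a finite sum of products of $\Omega^t$, $K$, $B$ and the $a[f]$, possibly integrated over a bounded range of widths. The trace $\Tr$ of a product of total width $\ell>0$ is the correlator on the cylinder of circumference $\ell$. The map $w=e^{2\pi iz/\ell}$ sends the string midpoint and its image to $w=0$ and $w=\infty$.

We also need the trace $\Tr_{u,v}$ with $c_1|v\rangle$ inserted at $w=0$ and $\langle u|c_{-1}$ at $w=\infty$. Here $u$ and $v$ are weight-one matter primaries whose momenta have integer products with $\Gamma$. By the doubling trick, $\Tr_{u,v}\Psi$ is the gauge-invariant closed string overlap of \cite{hi,grsz,ellwood}, up to a fixed normalization and a momentum-dependent phase. The condition on the momenta loses nothing. A nonzero overlap requires the closed string momentum along the brane to lie in $\Gamma$, and each chiral half carries half of it.

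\medskip
All these traces are finite when $\ell$ is bounded away from zero, whatever the order of the poles in (\ref{ope}). To see this, note that the unsmeared correlator is rational in the $w_a$, with poles only at $w_a=w_b$, $0$ and $\infty$. Near any configuration, one horizontal gap between insertions stays positive. Call the other gaps $t_1,\dots,t_n$. The smeared correlator is $O((\min t_a)^{-n_0})$ for some integer $n_0$.

By holomorphy, a horizontal derivative equals a vertical one up to a factor of $i$, and the latter can be moved onto a test function. Derivatives in $\ell$ reduce to these by scale covariance. So every derivative of the smeared correlator obeys the same bound, with the \emph{same} $n_0$. Integrating $n_0+1$ times along the direction $(1,\dots,1)$ shows that all derivatives are bounded. The smeared correlator is therefore smooth up to $t_a=0$, and the limits $t_a\to0$ can be taken in any order.

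Factors of $K$ are derivatives with respect to widths. Factors of $B$ can be anticommuted until at most one remains. The part of its contour beyond the supports of the test functions meets no pole, and it converges because $b(z)=O(e^{-2\pi|y|/\ell})$. This proves finiteness.

The traces are cyclic and vanish on $Q$-exact expressions, since the midpoint insertions are BRST-closed primaries of weight zero. We identify two expressions if all their traces with every expression of positive width agree. Fock test states arise by shrinking a test function to a point, so identified expressions are equal as string fields.

\medskip
We now introduce the derivation that generates the solution. Choose a smooth real function $h(y)$, equal to $0$ for $y\le-1$ and to $1$ for $y\ge1$, and put
\be
\phi=\int dy\,h'(y)\,cj(iy),\qquad\chi=\int dy\,h'(y)\,j(iy).
\ee
Note that $Q\phi=0$ and $\{B,\phi\}=\chi$. Define $\delta$ by the Leibniz rule and
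\be\label{delta}
\begin{gathered}
\delta\,a[f]=2\pi i\sum_{n\ge0}\frac1{n!}\,(j_{(n)}a)[f\,D^nh],\qquad\delta B=0,\qquad\delta K=\chi,\\
\delta\,\Omega^t=-\int_0^tdt'\,\Omega^{t-t'}\chi\,\Omega^{t'} .
\end{gathered}
\ee
It preserves total width and compactness of supports. Formally $\delta$ is the commutator with $2\pi i\,j[h]$. It is not an inner derivation, because $h$ does not vanish at the midpoint.

To control this, set $\tilde h(y)=h(y)-h(y-y_0)$, which has compact support. Given an expression $X$, take $y_0$ so large that $y_0-1$ lies above all the supports in $X$. By (\ref{comm}) and (\ref{move}), the commutator $2\pi i\,[j[\tilde h],X]$ is the sum of $\delta X$ and of $X$ with the extra insertion
\[
\int dy\,h'(y-y_0)\int dx\;j(x+iy),
\]
where $x$ runs across the whole width of $X$. In a trace the commutator vanishes. The extra insertion becomes a closed contour around $w=0$, which acts as $2\pi i\,j_0$ on the state there. Hence
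\be\label{ward}
\Tr\,\delta X=0,\qquad\Tr_{u,v}\delta X=-2\pi i\,\Tr_{u,j_0v}X .
\ee
Applying (\ref{ward}) to a product $XX'$ shows that $\delta X$ is identified with zero whenever $X$ is. Thus $\delta$ is well defined.

The other property we need is
\be\label{dQ}
(\delta Q-Q\delta)X=[\phi,X\} .
\ee
Both sides are derivations, so it suffices to check the generators. On $a[f]$ we may replace $\delta$ by the commutator with $2\pi i\,j[\tilde h]$. The BRST variation of $2\pi i\,j[\tilde h]$ is $-\phi$ plus a term supported near $y_0$, which graded-commutes with $a[f]$. This gives (\ref{dQ}). On $B$, both sides equal $\chi$. On $\Omega^t$, and so on $K$, the identity follows from $Qj=\partial(cj)$ and (\ref{move}).

Now define
\be\label{Phi}
\Phi=\sum_{n\ge1}\frac{\lambda^n}{n!}\,\delta^{\,n-1}\phi,\qquad\text{so that}\qquad\partial_\lambda\Phi=e^{\lambda\delta}\phi .
\ee
Differentiating in $\lambda$ and using (\ref{dQ}) gives
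\be\label{Ql}
Q_\lambda\equiv e^{\lambda\delta}Qe^{-\lambda\delta}=Q+[\Phi,\,\cdot\,\} .
\ee
Therefore $\partial_\lambda(Q\Phi+\Phi^2)=Q_\lambda e^{\lambda\delta}\phi=e^{\lambda\delta}Q\phi=0$, and $\Phi$ solves (\ref{eom}). For a $U(1)$ current the series stops at $n=2$ and is the solution of \cite{tt}.

Since $\Phi$ has zero width, its own overlaps are not defined. We cure this by the map used in \cite{schnabl,km,mac}. Let
\be
A=B\int_0^1dt\,\Omega^t,\qquad R=(1+A\Phi)^{-1},\qquad\tilde R=(1+\Phi A)^{-1},
\ee
where the inverses are power series in $\lambda$. We have $QA=1-\Omega$ and $\tilde R=1-\Phi RA$. Our solution is
\be\label{sol}
\boxed{\;\Psi=\Omega^{1/2}\,\Phi\,\frac1{1+A\Phi}\,\Omega^{1/2}\;}
\ee
To verify it, note that $Q(A\Phi)=(1+A\Phi)\Phi-\Omega\Phi$. This gives
\be\label{QR}
QR=-\Phi R+R\,\Omega\,\Phi R .
\ee
Then $Q(\Phi R)=-\Phi^2R-\Phi\,QR=-\Phi R\,\Omega\,\Phi R$, which is (\ref{eom}) for $\Psi$.

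The coefficient of $\lambda^n$ in $\Psi$ has width between $1$ and $n$, so it is finite by the estimate above. The linear term is $\lambda cj$ plus a $Q$-exact state, because $\int h'=1$ and $cj(iy)-cj(0)=Q\int_0^{iy}j\,dz$.

The solution is real if $j$ is. The reality conjugation is antilinear and reverses products. It fixes $\Omega^t$, $B$, $\phi$ and $j[\tilde h]$, so it commutes with $2\pi i\,[j[\tilde h],\,\cdot\,]$ and fixes $\Phi$. It then fixes $\Psi$, since $\tilde R\Phi=\Phi R$.

One can also switch on every spin at once. For $p\ge2$ take $\Gamma=\sqrt2\,\mathbb Z^{1,2}$ and
\be
k_s=\sqrt2\left(\tfrac s2,\tfrac s2-1,0\right)\ \ (s\text{ even}),\qquad
k_s=\sqrt2\left(\tfrac{s+1}2,\tfrac{s-1}2,1\right)\ \ (s\text{ odd}),
\ee
so that $k_s^2=2-2s$. Let $j$ be a sum over $s\geq1$ of arbitrary physical states of level $s$ and momentum $k_s$. The energies are positive and tend to infinity, so a given momentum is a sum of the $k_s$ in only finitely many ways. Each momentum component of (\ref{sol}) and of (\ref{eom}) is then a finite sum. This gives an exact complex solution for every finite $\lambda$.

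\medskip
It remains to compute the overlaps. From $\partial_\lambda(\Phi R)=\tilde R\,(\partial_\lambda\Phi)R$ and cyclicity,
\be
\partial_\lambda\Tr_{u,v}\Psi=\Tr_{u,v}\big[(e^{\lambda\delta}\phi)\,R\,\Omega\tilde R\big].
\ee
Put $Y=e^{-\lambda\delta}(R\,\Omega\tilde R)$ and $U=e^{-2\pi i\lambda j_0}$. Iterating (\ref{ward}) gives
\be\label{step}
\partial_\lambda\Tr_{u,v}\Psi=\Tr_{u,v}\big[e^{\lambda\delta}(\phi Y)\big]=\Tr_{u,Uv}[\phi Y].
\ee
We claim that $Y$ may be replaced here by $\Omega$. By (\ref{Ql}) and (\ref{QR}),
\begin{align}
Q_\lambda(RA)&=(-\Phi R+R\,\Omega\,\Phi R)A+R(1-\Omega)+\Phi RA+(1-R)\nonumber\\
&=1-R\,\Omega\tilde R .
\end{align}
So $Y=1-QZ$ with $Z=e^{-\lambda\delta}(RA)$, and consequently
\be
Y-\Omega=Q(YA-Z\Omega).
\ee
Both $YA$ and $Z\Omega$ have width at least one, and $Q\phi=0$. The exact term therefore drops out of (\ref{step}), which proves the claim.

Finally, $cj$ is a primary of weight zero, $\langle c_{-1}c(w)c_1\rangle=w$, and $\langle u|j(w)|v\rangle=w^{-1}\langle u|j_0|v\rangle$. Hence $\Tr_{u,Uv}[\phi\,\Omega]=\langle u|j_0U|v\rangle$. Integrating over $\lambda$,
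\be\label{overlap}
\boxed{\;\Tr_{u,v}\Psi=\frac1{2\pi i}\,\langle u|\,1-e^{-2\pi i\lambda j_0}\,|v\rangle\;}
\ee
to all orders. As it should, the answer does not depend on $h$.

\section{\bf Entanglement for spin $s$ solutions: general case}

Let $s\ge2$ and $\kappa=s-1$. Take any physical state $\psi$ of level $s$ and unit norm, at rest, so that $k^2=-2\kappa$. It may be the spin $s$ state of the leading trajectory or belong to any other multiplet at this level. The Hermitian form is the usual one, with $\alpha_n^\dagger=\alpha_{-n}$ and orthonormal momentum states.

The conjugate state $\bar\psi$ is obtained by conjugating the coefficients and sending $k\to-k$ and $\alpha_{-n}\to(-1)^{n+1}\alpha_{-n}$. It is physical, has unit norm, and its modes are $\bar\psi_n=(\psi_{-n})^\dagger$. We apply Section 2 to the real field
\be
j=\psi+\bar\psi,\qquad\Gamma=\mathbb Zk,\qquad\lambda>0 .
\ee
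The solution is periodic in time with frequency $M=\sqrt{2\kappa}$. It emits closed strings of energies $nM$, $n=1,2,\dots$

Let $p\le24$, and fix the transverse momentum $2q$ of the emitted string. Let $\cH_m$ be the space of weight-one primaries of momentum $mk+q$, modulo null states. We use the no-ghost theorem \cite{noghost}: at nonzero momentum this space is positive definite, and it is isomorphic to the space of $24$ transverse oscillators at level
\be\label{level}
1-\tfrac12q^2+\kappa m^2 .
\ee
In particular it is finite-dimensional, and it is zero unless (\ref{level}) is a non-negative integer.

A closed string of energy $nM$ has chiral halves $v\in\cH_{-n/2}$ and $u\in\cH_{n/2}$. By (\ref{overlap}), its emission amplitude is proportional to the block
\be
U_n:\ \cH_{-n/2}\to\cH_{n/2}
\ee
of $U$. The one-body phase space is $d^{25-p}P\,\delta(E-nM)/2E=d^{25-p}P\,\delta(P^2-4q^2)$, which does not depend on $n$. The squared amplitudes are thus the relative emission rates. Tracing over the right movers gives
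\be\label{rho}
\rho=\frac1{\mathcal N}\bigoplus_{n\ge1}U_n^\dagger U_n,\qquad\mathcal N=\sum_{n\geq1}\mathrm{tr}\,U_n^\dagger U_n .
\ee
This is our reduced density matrix. It is positive and gauge invariant. It acts on the physical states of one chiral sector, which is a copy of the open string spectrum.

\medskip
To diagonalize $\rho$ we need the commutator of $\psi_0$ and $\bar\psi_0$. The state $\psi_0\bar\psi$ has weight one and zero momentum, so it equals $\beta\cdot\alpha_{-1}|0\rangle$ for some vector $\beta$. By (\ref{va}), $\bar\psi_0\,\alpha^\mu_{-1}|0\rangle=k^\mu\bar\psi+L_{-1}(\cdots)$. Since $L_1\bar\psi=0$,
\be
\beta^\mu=\big(\alpha_{-1}^\mu|0\rangle,\psi_0\bar\psi\big)=\big(\bar\psi_0\,\alpha_{-1}^\mu|0\rangle,\bar\psi\big)=k^\mu .
\ee
Hence $[\psi_0,\bar\psi_0]=k\cdot\alpha_0$. The operators
\be
J_+=\frac{\psi_0}{\sqrt\kappa},\qquad J_-=\frac{\bar\psi_0}{\sqrt\kappa}=J_+^\dagger,\qquad J_3=\frac{k\cdot\alpha_0}{k^2}
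\ee
therefore obey the $su(1,1)$ relations $[J_3,J_\pm]=\pm J_\pm$ and $[J_+,J_-]=-2J_3$. They preserve primaries and null states, and $J_3=m$ on $\cH_m$. We normalize the Casimir operator $C$ by
\be\label{cas}
J_-J_+=(J_3+\tfrac12)^2+C,\qquad J_+J_-=(J_3-\tfrac12)^2+C .
\ee

Put $\tau=2\pi\lambda\sqrt\kappa$ and $x=\sinh\tau$. As a power series in $\tau$,
\be
U=e^{-i\tau(J_++J_-)}=e^{-i\tanh\tau\,J_+}\,(\cosh\tau)^{-2J_3}\,e^{-i\tanh\tau\,J_-}.
\ee
This identity depends only on the Lie algebra, and is checked in the faithful representation $J_\pm=\pm\sigma_\pm$, $J_3=\sigma_3/2$. To go from $\cH_{-n/2}$ to $\cH_{n/2}$ one lowers $l$ times and raises $n+l$ times. Evaluating $J_+^lJ_-^l$ with (\ref{cas}), we find
\be\label{Un}
U_n=(-ix)^n\,J_+^n\sum_{l\ge0}\frac{(-x^2)^l}{l!\,(n+l)!}\prod_{l'=0}^{l-1}\Big[\big(\tfrac{n+1}2+l'\big)^2+C\Big].
\ee
On an eigenspace of $C$ these are the hypergeometric matrix elements of Bargmann \cite{bargmann}. They are analytic in the strip $|\mathrm{Im}\,\tau|<\pi/2$, where $-\sinh^2\tau$ avoids the cut $[1,\infty)$. The perturbation series for $U_n$ thus converges for $|\tau|<\pi/2$. For larger real $\tau$ we use its analytic continuation.

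From now on let $q^2\ne0,2$. Then $\cH_0=0$ by (\ref{level}). For even $n$ the operator $J_+^n$ passes through $\cH_0$, so $U_n=0$. For $n=2r+1$ the level is
\be\label{Nr}
N_r=N_0+\kappa\,r(r+1),\qquad N_0=1-\tfrac12q^2+\tfrac14\kappa .
\ee
Let $\nu_1,\dots,\nu_d$ be the nonzero singular values of the three-point coupling
\be
J_+:\ \cH_{-1/2}\to\cH_{1/2}.
\ee
By (\ref{cas}), the $\nu_i^2$ are the nonzero eigenvalues of $C$ on $\cH_{-1/2}$.

The operator $C$ is Hermitian on each $\cH_m$. If $v\in\cH_{-r-1/2}$ and $Cv=\gamma v$, then (\ref{cas}) gives
\be
\|J_+^{2r+1}v\|^2=\gamma\prod_{l=1}^r(l^2+\gamma)^2\,\|v\|^2 .
\ee
If this is nonzero, then $\gamma\neq0$ and $J_+^rv$ is a nonzero eigenvector in $\cH_{-1/2}$. So $\gamma$ is one of the $\nu_i^2$. Conversely, for $\gamma>0$ both operators in (\ref{cas}) are invertible on the $\gamma$-eigenspaces. The multiplicity of $\gamma$ is then the same in all $\cH_m$ with $m\in\mathbb Z+\frac12$.

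It follows that, although the dimension of $\cH_{-r-1/2}$ grows exponentially with $r$, the block $U_{2r+1}$ has at most $d$ nonzero singular values. They are the $|a_r(\nu_i)|$, where
\be\label{ar}
a_r(\nu)=\frac{\nu\prod_{l=1}^r(l^2+\nu^2)}{(2r+1)!}\;x^{2r+1}\,{}_2F_1(r+1+i\nu,r+1-i\nu;2r+2;-x^2).
\ee
If $d=0$, nothing is emitted at this momentum. If $d\geq1$, the entanglement entropy of the level $s$ solution is
\be\label{S}
\boxed{\;S=\log\mathcal N-\frac1{\mathcal N}\sum_{i=1}^d\sum_{r\ge0}a_r(\nu_i)^2\log a_r(\nu_i)^2,\qquad\mathcal N=\sum_{i,r}a_r(\nu_i)^2\;}
\ee

\medskip
The numbers $\nu_i$ can be written down for every spin. The spin $s$ state of the leading trajectory is
\be
\psi=\frac1{\sqrt{s!}}\,\zeta_{i_1\dots i_s}\,\alpha_{-1}^{i_1}\cdots\alpha_{-1}^{i_s}|k\rangle ,
\ee
with $\zeta$ spatial, symmetric, traceless and of unit norm.

For $q^2=(s+3)/2$ we have $N_0=0$, and $\cH_{\pm1/2}$ are one-dimensional. Each factor $i\partial X$ in $\psi$ contributes only its zero mode $q$. There is then a single number,
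\be\label{nu0}
\nu=\frac{|\zeta(q,\dots,q)|}{\sqrt{(s-1)\,s!}} .
\ee

For $q^2=(s-1)/2$ with $s\neq5$ we have $N_0=1$. The ensemble then consists of spin one states together with an infinite tower of higher levels, which is the counterpart of the main example of \cite{pol1}. The spaces $\cH_{\pm1/2}$ are spanned by the $\alpha_{-1}^I|{\pm k/2}+q\rangle$, where $I$ runs over the $24$ directions orthogonal to $k$ and $q$. Either none or two of the factors $i\partial X$ contract with these oscillators. So the $\nu_i$ are the nonzero singular values of the $24\times24$ matrix
\be
\frac{\zeta(q,\dots,q)\,\delta_{IJ}+s(s-1)\,\zeta_{IJ}(q,\dots,q)}{\sqrt{(s-1)\,s!}} .
\ee

\medskip
We next show that (\ref{S}) converges. Euler's integral for ${}_2F_1$, together with
\[
|\Gamma(r+1+i\nu)|^2=\frac{\pi\nu}{\sinh\pi\nu}\prod_{l=1}^r(l^2+\nu^2),
\]
turns (\ref{ar}) into
\be\label{euler}
a_r(\nu)=\frac{x\sinh\pi\nu}{\pi}\int_0^1\frac{dt\;G(t)^r}{1+x^2t}\left(\frac{1-t}{t(1+x^2t)}\right)^{i\nu},\qquad G(t)=\frac{x^2t(1-t)}{1+x^2t}.
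\ee
The function $G$ has a single maximum, at $t_0=(1+\cosh\tau)^{-1}$, and $G(t_0)=\tanh^2(\tau/2)$. Therefore
\be\label{bound}
|a_r(\nu)|\le\frac{x\sinh\pi\nu}{\pi}\,\tanh^{2r}\frac\tau2 ,
\ee
and both sums in (\ref{S}) converge for every $\tau>0$.

At $t_0$ the phase in (\ref{euler}) equals one, $1+x^2t_0=\cosh\tau$, and $(\log G)''=-2(1+\cosh\tau)^2/\cosh\tau$. Laplace's method gives
\be
a_r(\nu)\sim\frac{\sinh\pi\nu}{\sqrt{\pi r\cosh\tau}}\,\tanh^{2r+1}\frac\tau2,\qquad r\to\infty .
\ee
Hence $\mathcal N>0$, the rank of $\rho$ is infinite, and $0<S<\infty$ at every nonzero amplitude. By (\ref{Nr}), the weight of level $N=N_r$ is of order
\be
N^{-1/2}e^{-\alpha\sqrt N},\qquad\alpha=\frac{4}{\sqrt{s-1}}\,\log\coth\frac\tau2 .
\ee

For small amplitude, $a_0=\nu\tau+O(\tau^3)$ and $a_1=\frac16\nu(1+\nu^2)\tau^3+O(\tau^5)$. The remaining terms are controlled by (\ref{bound}). So $S$ tends to the entropy of the finite distribution $\nu_i^2/\sum_{i'}\nu_{i'}^2$. When $d=1$, as in (\ref{nu0}),
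\be
S=\frac{(1+\nu^2)^2}{9}\,\tau^4\log\frac1\tau+O(\tau^4).
\ee
In this case the linearized theory gives a pure state, and all of the entropy is due to the cubic interaction.

\medskip
Finally, consider large amplitude. Substituting $t=y/x$ in (\ref{euler}) gives
\be
x\,a_r(\nu)=\frac{\sinh\pi\nu}\pi\int_0^x\frac{dy}{y}\,y^{-2i\nu}\Big(1-\frac yx\Big)^{r+i\nu}\Big(1+\frac1{xy}\Big)^{-r-1-i\nu}.
\ee
Set $r=\lfloor x\xi\rfloor$ with $\xi>0$. For $0<y<x$ we have
\[
(1-y/x)^r\le e^{1-\xi y},\qquad\big(1+\tfrac1{xy}\big)^{r+1}\ge1+\xi/y .
\]
The integrand is thus bounded by $e^{1-\xi y}/(y+\xi)$, uniformly in $x$. By dominated convergence, as $x\to\infty$,
\be
x\,a_{\lfloor x\xi\rfloor}(\nu)\to\frac{\sinh\pi\nu}\pi\int_0^\infty\frac{dy}y\,y^{-2i\nu}e^{-\xi(y+1/y)}=\frac{2\sinh\pi\nu}{\pi}\,K_{2i\nu}(2\xi),
\ee
where $K_{2i\nu}$ is the modified Bessel function.

Define the step functions $F_i(\xi)=\big(x\,a_{\lfloor x\xi\rfloor}(\nu_i)\big)^2$, and let $I=\sum_i\int_0^\infty F_i\,d\xi=x\mathcal N$. Then (\ref{S}) is exactly
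\be
S=\log x-\sum_i\int_0^\infty d\xi\,\frac{F_i}{I}\log\frac{F_i}I .
\ee
The same bound shows that $\sqrt{F_i}$ is at most a constant times
\[
b(\xi)=\int_0^\infty\frac{e^{-\xi y}\,dy}{y+\xi}.
\]
This function is $O(\log(1/\xi))$ at zero and $O(\xi^{-2})$ at infinity, so $b$, $b^2$ and $b^3$ are integrable. Since $|F\log F|\le F^{1/2}+F^{3/2}$, dominated convergence applies to the $\xi$ integrals as well. We conclude that
\be\label{large}
S=\log\sinh\tau-\sum_{i=1}^d\int_0^\infty d\xi\,f_i(\xi)\log f_i(\xi)+o(1),\qquad\tau\to\infty ,
\ee
where
\be
f_i(\xi)\propto\sinh^2(\pi\nu_i)\,K_{2i\nu_i}(2\xi)^2,\qquad\sum_i\int_0^\infty f_i\,d\xi=1 .
\ee
The entropy therefore grows linearly in $\lambda$, with slope $2\pi\sqrt{s-1}$. The slope depends only on the level. The polarization and the emitted momentum enter only through the constant.

\section{\bf Conclusions and Discussion}

We have shown that no massive mode of the open bosonic string is obstructed at any order of the cubic equation. The solution is (\ref{sol}), its overlaps are (\ref{overlap}), and its entanglement entropy is (\ref{S}). Our density matrix differs from that of \cite{pol1}, and we do not recover the partition-number formula given there. Three qualitative expectations of that paper do hold for it: the ensemble contains infinitely many levels, its weights fall as $e^{-\alpha\sqrt N}$, and at large amplitude the entropy increases with the spin.

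The energy provides a check on the sign and normalization of $\tau$. For this check only, we assume the usual identification of the overlaps with the change of the boundary state \cite{ellwood}, and Sen's rule for reading off the energy density \cite{sen}. At zero momentum, $U$ acts on $\alpha^0_{-1}|0\rangle$ as it acts on $J_3$ in the adjoint representation, with diagonal element $\cosh2\tau$. For a brane of tension $T$ this gives
\be
\mathcal E=\tfrac12T\,(1+\cosh2\tau)=T\cosh^2\tau .
\ee
With $T=1/(2\pi^2g^2)$, the excess energy at lowest order is $2\kappa\lambda^2/g^2$. This is the energy of a free mode of amplitude $2\lambda$, computed from the quadratic action. Continuing to $\kappa=-1$ gives $T\cos^2(2\pi\lambda)$, which is Sen's result for the deformation $2\lambda\cosh(X^0/\sqrt{\alpha'})$. In terms of the energy, (\ref{large}) reads $S=\frac12\log(\mathcal E/T)+\mathrm{const}+o(1)$ for all spins.

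Some limits of the result should be kept in mind. For real $j$, the string field is constructed as a power series in $\lambda$ with finite coefficients. We proved convergence and analytic continuation for the emission amplitudes, but not for the individual Fock components of $\Psi$. The analysis is classical, and the radiation is computed at disk order without back-reaction. The entropy measures left-right entanglement in the emitted string, and is not the entropy of a spatial region.

Two extensions remain open. Formula (\ref{overlap}) also holds when several modes are switched on, but their zero modes generally generate a larger subalgebra of the Borcherds algebra, and we have not diagonalized $\rho$ in that case. It would also be interesting to carry the construction over to the superstring.

\end{document}
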